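# Slope filtrations over the Robba ring for arbitrary coefficient fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kedlaya's slope filtration theorem is known for Robba rings over discretely valued fields with a relative Frobenius lift. We prove it over every complete nonarchimedean field, for instance $\mathbb C_p$, and for every substitution of degree at least 2. This answers a question of R. Liu and carries out an extension proposed by Kedlaya. It follows that semistability is preserved by tensor products, and that slope polygons of arithmetic families are semicontinuous at all Berkovich points.

## 1. Introduction

Let $K$ be a field of any characteristic, complete for a nontrivial nonarchimedean absolute value. Write $\mathfrak o$ for its valuation ring, $\mathfrak m$ for the maximal ideal, and $v=-\log|\cdot|$. Fix a nonzero $\pi\in\mathfrak m$. The Robba ring $\mathcal R=\mathcal R_K$ consists of the Laurent series over $K$ converging on some annulus $e^{-r}\le|t|<1$. Its subrings $\mathcal R^{\rm bd}$ and $\mathcal R^{\rm int}$ consist of the series with bounded coefficients and with coefficients in $\mathfrak o$, respectively.

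A *substitution of degree $d\ge2$* is an endomorphism
$$\varphi\Big(\sum a_it^i\Big)=\sum\sigma(a_i)u^i$$
of $\mathcal R$. Here $\sigma$ is an isometric endomorphism of $K$, and $u=\sum u_it^i\in\mathcal R^{\rm int}$ satisfies $|u_d|=1$ and $|u_i|<1$ for $i<d$. It is a *relative Frobenius lift* if $u-t^d\in\mathfrak m\mathcal R^{\rm int}$.

A *$\varphi$-module* is a finite projective $\mathcal R$-module $M$ with an isomorphism $\varphi^*M\to M$. It is *pure of slope $\mu$* if there are an integer $a\ge1$, an element $c\in K^\times$ with $v(c)=a\mu$, and a basis on which $c^{-1}\varphi^a$ acts by a matrix in $\mathrm{GL}_n(\mathcal R^{\rm int})$. It is *étale* if one can take $a=1$ and $c=1$.

### Previous results

The main result of Kedlaya's paper [K1, Theorem 6.10], from which he deduced the $p$-adic local monodromy theorem, is that every $\varphi$-module has a unique filtration with pure quotients of increasing slopes. There $K$ is discretely valued and $\varphi$ lifts a power of the absolute Frobenius. A second proof is in [K2].

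To my knowledge, the most general version for $\mathcal R$ is [K3, Theorem 1.7.1]. It assumes that **$K$ is discretely valued** and that **$\varphi$ is a relative Frobenius lift**. The versions over perfect period rings [KL, FF] also have discretely valued coefficients. Both restrictions have been raised as problems.

* Kedlaya points out the difficulty of nondiscrete $K$ in [K3, Remark 1.1.6]. For spherically complete $K$, Liu [Li, §1.2] constructed Harder–Narasimhan filtrations and proved that pure modules are semistable. At the end of that section he asks whether semistable modules are pure and, failing that, whether semistability is preserved by tensor products.
* In [K3, Remark 1.2.9] Kedlaya suggests that the theory should extend to all substitutions. These maps are also studied by Berger [Be].

The monodromy theorem itself has been extended to nondiscrete $K$ by a method that does not use Frobenius slopes [K4; K5, Chapter 22]. That method does not give the slope filtration.

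### New results

We remove both restrictions. A $\varphi$-module carries a $\varphi$-invariant family of norms $|\cdot|_r$ on the circles $|t|=e^{-r}$, unique up to a bounded factor. An element $s$ has *growth $\le\lambda$* if $|s|_r=O(r^{-\lambda/\log d})$ as $r\to0$. These norms, and semistability, are defined in §2.

**Theorem A.** *Let $K$ and the substitution $\varphi$ be arbitrary. Every $\varphi$-module $M$ has a unique filtration*
$$0=M_0\subsetneq M_1\subsetneq\dots\subsetneq M_l=M$$
*by $\varphi$-stable submodules such that $M_i/M_{i-1}$ is pure of slope $\mu_i$ and $\mu_1<\dots<\mu_l$. Moreover:*

1. *$M$ is free, and $M$ is semistable if and only if it is pure.*
2. *Whenever $v(c)=a\mu_i$, the module $M_i/M_{i-1}$ is étale for $c^{-1}\varphi^a$.*
3. *$M_i$ is generated by the elements of $M$ of growth $\le\mu_i$. The $\mathcal R^{\rm bd}$-span $N_i$ of an étale basis in (2) is the set of elements of $M_i/M_{i-1}$ of growth $\le\mu_i$. In particular $N_i$ is canonical and $\varphi$-stable.*

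**Corollary B.** *Tensor products of semistable $\varphi$-modules are semistable. The filtration commutes with every complete extension of $(K,\sigma)$. A connection on $M$ compatible with $\varphi$ preserves every $M_i$ and $N_i$.*

Thus both parts of Liu's question have a positive answer, even without spherical completeness.

Let $P_M(i)$ be the sum of the $i$ smallest slopes of $M$, counted with multiplicity. Take $\sigma=\mathrm{id}$, let $S$ be a commutative Banach $K$-algebra, and let $M$ be a finite free $\varphi$-module over the Robba ring with coefficients in $S$, where $\varphi$ acts trivially on $S$. Theorem A applies to the fibre $M_x$ at every point $x$ of the Berkovich spectrum $\mathcal M(S)$.

**Theorem C.** *For each $i$, the real-valued function $x\mapsto P_{M_x}(i)$ is lower semicontinuous on $\mathcal M(S)$.*

Liu [Li] proved semicontinuity at the rigid points of reduced affinoids.

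### Method and credits

We do not use the earlier slope theorems, extended Robba rings, or a Dieudonné–Manin classification. In §3 we construct a nonzero section whose growth is at most the average slope. We do so by solving a boundary value problem on large discs and recentring where the solution is largest. This is modelled on the approach of Donaldson and Uhlenbeck–Yau to the Narasimhan–Seshadri theorem. The recentring uses a form of the Dwork–Fontaine operator $\psi$.

For nondiscrete $K$ the ring $\mathcal R^{\rm bd}$ is not a field, so bounded sections do not at once give an integral basis. Sections 4 and 5 overcome this with a finiteness lemma for lattices.

The link between growth and Frobenius slopes goes back to Dwork; see [CT]. Splitting series into high and low powers is a device from [K1, K3].

## 2. Bundles, metrics and degree

The letter $C$ denotes positive constants, which may change from line to line but do not depend on the running indices.

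### Annuli

For an interval $I\subset(0,\infty)$, let $\mathcal O(I)$ be the ring of series $f=\sum a_it^i$ with $|a_i|e^{-ir}\to0$ as $|i|\to\infty$, for all $r\in I$. Put $|f|_r=\max|a_i|e^{-ir}$. Vectors and matrices carry the maximum norm. We use the following standard facts; see [La] and [K5, Chapter 8] for the first three, and [BGR, §2.6] for the last.

**(A1)** The norm $|\cdot|_r$ is multiplicative. For $f\ne0$, the function $\log|f|_r$ is convex and piecewise affine in $r$, with integer slopes. For $f\in\mathcal R$ we have $\lim_{r\to0}|f|_r=\sup|a_i|$. If $f\in\mathcal R^{\rm int}$, then $|f|_r\le e^{hr}$ for some $h\ge0$ and all small $r$.

**(A2)** The units of $\mathcal O(I)$ are the series $ct^m(1+g)$ with $c\in K^\times$ and $|g|_r<1$ on $I$. For open $I$, they are the $f\neq 0$ with $\log|f|_r$ affine.

**(A3)** For compact $I$, the ring $\mathcal O(I)$ is a principal ideal domain. Its nonzero primes are generated by the irreducible $Q\in K[t]$ with roots in the annulus, and $\mathcal O(I)/Q=K[t]/Q$. The same holds for closed discs.

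**(A4)** Let $\theta>1$. A normed space of at most countable dimension over a complete nonarchimedean field has a basis $(w_\alpha)$ with $|\sum x_\alpha w_\alpha|\ge\theta^{-1}\max|x_\alpha||w_\alpha|$.

We always take $r_0>0$ so small that $u=u_dt^d(1+g)$ with $|g|_r<1$ on $(0,r_0]$, and we put $r_k=r_0/d^k$. For $I\subset(0,r_0]$, the map $\varphi$ sends $\mathcal O(I)$ to $\mathcal O(I/d)$, and $|\varphi f|_{r/d}=|f|_r$. The iterate $\varphi^a$ is a substitution of degree $d^a$.

### Bundles

A *bundle* is a system of finite free $\mathcal O(I)$-modules $M(I)$, for compact $I\subset(0,r_0]$, compatible with base change to subintervals. A section over a general interval is a compatible family. Write $M_{[r]}=M([r,r])$. Sections on adjacent intervals glue if they agree on the common circle.

A *$\varphi$-bundle* is a bundle with compatible isomorphisms $\varphi^*M(I)\cong M(I/d)$. We shrink $r_0$ freely, and a *section* with no specified domain is a germ at $r=0$. A $\varphi$-module defines a $\varphi$-bundle and is recovered as its module of sections. We prove Theorem A for all $\varphi$-bundles.

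A *subbundle* is a compatible system of direct summands. By (A3) the restriction maps of rings are flat, and kernels, intersections, saturated sums and saturated spans of sections are subbundles. A $\varphi$-stable subbundle $N$ is a $\varphi$-bundle, because $\varphi^*N\subset N$ are direct summands of equal rank. The quotient by $N$ is then also a $\varphi$-bundle.

We use the following extension principle.

**(E)** Let $s$ be a column of sections on $[\rho/d,\rho]$. Suppose $s=b\varphi(s)$ on the circle $\rho/d$, where $b$ is a matrix over $\mathcal O((0,\rho/d])$. Then $s$ extends to a solution on $(0,\rho]$.

Indeed, the equation defines $s$ successively on $[\rho/d^2,\rho/d]$, on $[\rho/d^3,\rho/d^2]$, and so on, and the pieces glue.

### Metrics

A *metric* on a $\varphi$-bundle is a family of norms $|\cdot|_r$ on the $M_{[r]}$. Each must be the maximum norm in some basis, called *orthonormal*, and we require:

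**(M1)** $\varphi$ carries orthonormal bases at $r$ to orthonormal bases at $r/d$.

**(M2)** On each compact $I$, the norms are uniformly equivalent to the maximum norms in a basis of $M(I)$.

Any basis $\mathbf e$ of $M([r_1,r_0])$ defines a metric: declare $\varphi^k(\mathbf e)$ orthonormal for $r\in(r_{k+1},r_k]$. A metric induces metrics on exterior powers.

Given a linear map between two $\varphi$-bundles over $[r_1,r_0]$, its pullbacks by the $\varphi^k$ have uniformly bounded operator norms, by (M1) and (M2). Hence morphisms of $\varphi$-bundles are uniformly bounded, and any two metrics are uniformly equivalent. Applying the same remark to a local retraction shows that a metric on a $\varphi$-subbundle is uniformly equivalent to the restricted norms.

Put $\ell(r)=\log_d(1/r)$. A section $s$ has *growth $\le\lambda$* if $|s|_r=O(e^{\lambda\ell(r)})$. By convexity in the bases $\varphi^k(\mathbf e)$, this is equivalent to $|s|_{r_k}=O(e^{k\lambda})$. The condition is preserved by $\varphi$ and by morphisms.

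The construction of a metric from a basis gives the following normalization rule.

**(N)** Let $v(c)=a\mu$ and $\varphi'=c^{-1}\varphi^a$. The norms $e^{-\mu\ell(r)}|\cdot|_r$ are uniformly equivalent to a $\varphi'$-metric. Thus growth $\le\lambda$ for $\varphi$ means growth $\le a(\lambda-\mu)$ for $\varphi'$.

**Lemma 1.** *Let $M$ be pure of slope $\mu$, with basis $\mathbf e$ as in the definition. Then $|\sum f_j\mathbf e_j|_r$ is uniformly equivalent to $e^{\mu\ell(r)}\max|f_j|_r$. Hence the sections of growth $\le\mu$ form $\bigoplus\mathcal R^{\rm bd}\mathbf e_j$, and no nonzero section has growth $\le\lambda$ with $\lambda<\mu$.*

*Proof.* By (N) we may assume that $\varphi$ acts by $A\in\mathrm{GL}_n(\mathcal R^{\rm int})$. By (A1), we may assume $|A^{\pm1}|_r\le e^{hr}$ on $(0,r_0]$. The transition matrix from $\mathbf e$ to $\varphi^k(\mathbf e)$ is $A\varphi(A)\cdots\varphi^{k-1}(A)$. For $r\le r_k$, it and its inverse have norm at most $\exp(hr(1+d+\dots+d^{k-1}))\le e^{hr_0}$. The last assertions follow from (A1). ∎

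**Lemma 2.** *A $\varphi$-bundle of rank one has a generator $\omega$ with $\varphi(\omega)=c\varepsilon\omega$, where $c\in K^\times$ and $\varepsilon\in(\mathcal R^{\rm int})^\times$. In particular it is pure.*

*Proof.* Choose a generator $\omega$ on $[r_1,r_0]$. On the circle $r_1$ we have $\varphi(\omega)=ct^m(1+g)\omega$ with $|g|_{r_1}<1$. Put $\gamma=\max(|g|_{r_1},e^{r_1-r_0})<1$, and let $g_+$ be the part of $g$ of positive degree.

Replacing $\omega$ by $(1+g_+)\omega$ replaces $1+g$ by
$$(1+g)(1+g_+)^{-1}(1+\varphi g_+)=1+(g-g_+)+g',\qquad |g'|_{r_1}\le\gamma|g_+|_{r_1}.$$
Here we used $|\varphi g_+|_{r_1}=|g_+|_{r_0}\le e^{r_1-r_0}|g_+|_{r_1}$. Iterating, we converge to a generator for which $g_+=0$. Then $|g|_r<1$ on $(0,r_1]$, so $\varepsilon=t^m(1+g)$ is a unit of $\mathcal R^{\rm int}$ and of $\mathcal O((0,r_1])$. By (E), $\omega$ extends to a generator on $(0,r_0]$. ∎

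By Lemma 1 the slope of a nonzero pure bundle is well defined. Define $\deg M\in v(K^\times)$ to be the slope of $\det M$, and put $\mu(M)=\deg M/\operatorname{rk}M$. The degree is additive in exact sequences. If $M$ is pure of slope $\mu$, then $\mu(M)=\mu$.

Call $M$ *semistable* if $\mu(N)\ge\mu(M)$ for all nonzero $\varphi$-subbundles $N$. Part (b) below shows that allowing nonsaturated subobjects gives the same notion.

**Lemma 3.**

(a) *If $M$ has $\operatorname{rk}M$ independent sections of growth $\le\lambda$, then $\mu(M)\le\lambda$.*

(b) *If $N\to M$ is an injective morphism of $\varphi$-bundles of equal rank, then $\deg N\ge\deg M$.*

(c) *Pure bundles are semistable.*

*Proof.* Each part follows from the last assertion of Lemma 1. For (a), apply it to the wedge of the sections in $\det M$. For (b), apply it to the image in $\det M$ of a generator of $\det N$. For (c), let $N\subset M$ have rank $i$. Apply it to a generator of $\det N$ inside $\bigwedge^iM$, which is pure of slope $i\mu(M)$. ∎

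## 3. A section of small growth

Fix a $\varphi$-bundle $M$ of rank $n\ge1$ with a metric, and put $\mu=\mu(M)$.

**Lemma 4.** *Let $I\subset(0,r_0]$ be an interval, $s\in M(I/d)$ and $\theta>1$. There is an expansion, convergent on each circle,*
$$s=\sum_\nu c_\nu t^{-i_\nu}\varphi(s_\nu),\qquad c_\nu\in\mathfrak o^\times,\quad 0\le i_\nu<d,\quad s_\nu\in M(I),$$
*with $|s_\nu|_r\le\theta|s|_{r/d}$ for all $r\in I$.*

*Proof.* Let $J\subset I$ be compact. On $J/d$, the functions $t^{-i}u^m$ ($0\le i<d$, $m\in\mathbb Z$) differ from the monomials $u_d^mt^{dm-i}$ by a relative error bounded by a constant less than 1. So each $f\in\mathcal O(J/d)$ has a unique expansion $f=\sum a_{im}t^{-i}u^m$, and
$$|f|_{r/d}=\max|a_{im}|e^{ir/d-mr}\qquad(r\in J).$$

Exhaust $I$ by countably many $J$, and choose bases $\mathbf e^J$ of $M(J)$. Expand the coordinates of $s$ in the bases $\varphi(\mathbf e^J)$ in this way. Let $V\subset K$ be the closed $\sigma(K)$-subspace spanned by all the coefficients. Since $\sigma(K)$ is complete and $|\sigma(K)|=|K|$, (A4) gives $c_\alpha\in\mathfrak o^\times$ and additive maps $p_\alpha:V\to K$ with
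$$x=\sum_\alpha c_\alpha\sigma(p_\alpha x),\qquad|p_\alpha x|\le\theta|x|,\qquad p_\alpha(\sigma(b)x)=b\,p_\alpha x .$$

For $f$ with all $a_{im}\in V$, put $\psi_{i\alpha}f=\sum_mp_\alpha(a_{im})t^m$. Then
$$f=\sum_{i,\alpha}c_\alpha t^{-i}\varphi(\psi_{i\alpha}f),\qquad|\psi_{i\alpha}f|_r\le\theta|f|_{r/d},\qquad\psi_{i\alpha}(\varphi(h)f)=h\,\psi_{i\alpha}f .$$
By the last identity, the map $\sum f_j\varphi(\mathbf e_j)\mapsto\sum\psi_{i\alpha}(f_j)\mathbf e_j$ does not depend on the basis. Applied to $s$, it therefore gives sections over $I$. The estimate follows by computing in an orthonormal basis at $r$ and using (M1). ∎

For any prescribed $r\in I$, some $s_\nu$ satisfies $|s|_{r/d}\le e^{r-r/d}|s_\nu|_r$. Applying this $k$ times, with $\theta^k\le2$, gives the *recentring principle*.

**(R)** Let $s\in M([r_{k+l},r_k])$ with $l\ge1$. There is $s'\in M([r_l,r_0])$ with
$$|s'|_{r_i}\le2|s|_{r_{k+i}}\quad(0\le i\le l),\qquad|s|_{r_{k+1}}\le e^{r_0}|s'|_{r_1}.$$
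The same holds for $l=\infty$, that is, on $(0,r_k]$ and $(0,r_0]$.

Now choose $r_0\in\mathbb Q\cdot v(K^\times)$, so that the discs and annuli below are strictly affinoid. Take it small enough that $\det M$ has a generator $\omega$ on $(0,r_0]$ as in Lemma 2.

**Lemma 5.** *There is $C$ such that for every $j\ge1$ some nonzero $s\in M([r_j,r_0])$ satisfies*
$$|s|_{r_0}\le C|s|_{r_1},\qquad|s|_{r_j}\le Ce^{j\mu}|s|_{r_0}.$$

*Proof.* Fix a basis $\mathbf e$ of $M([r_1,r_0])$. Use it to glue $M([r_j,r_0])$ to the trivial bundle on the disc $|t|\le e^{-r_1}$. By Kiehl's theorem that coherent sheaves on an affinoid come from finite modules [BGR, §9.4.3], and by (A3), the result is a free module $F$ over the disc $D=\{|t|\le e^{-r_j}\}$. Elements of $F$ have power series coordinates in $\mathbf e$, so they satisfy the first inequality.

Call nonzero $s_1,\dots,s_n\in F$ *orthogonal* if $|s_1\wedge\dots\wedge s_n|_{r_j}=\prod|s_i|_{r_j}$. Such tuples exist: approximate an orthonormal basis of $M_{[r_j]}$ by elements of $F[1/t]$, and multiply by a power of $t$. Choose an orthogonal tuple whose span has minimal $K$-codimension in $F$. We show by the classical reduction argument that it is a basis.

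If it is not, (A3) gives an irreducible polynomial $Q$ with roots in $D$ and a relation
$$\sum c_is_i=Qs',\qquad s'\in F,$$
where the $c_i\in K[t]$ have degree less than $\deg Q$ and are not all zero. Choose $i$ with $|c_is_i|_{r_j}$ maximal, and replace $s_i$ by $s'$. The wedge is multiplied by $c_i/Q$, while $|s'|_{r_j}\le|c_i/Q|_{r_j}|s_i|_{r_j}$. So the new tuple is orthogonal. Its codimension is smaller because $\deg c_i<\deg Q$, a contradiction.

Put $\Omega=s_1\wedge\dots\wedge s_n$. On $[r_j,r_0]$ the ratio $\Omega/\omega$ is a unit, so $\log|\Omega/\omega|_r$ is affine. On $[r_1,r_0]$ the ratio of $\Omega$ to $\mathbf e_1\wedge\dots\wedge\mathbf e_n$ is a unit on a disc, so it has constant norm. Hence the slope of $\log|\Omega/\omega|_r$ does not depend on $j$. Lemma 1 for $\det M$ now gives
$$\prod|s_i|_{r_j}=|\Omega|_{r_j}\le Ce^{jn\mu}|\Omega|_{r_0}\le Ce^{jn\mu}\prod|s_i|_{r_0}.$$
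So one of the $s_i$ satisfies the second inequality. ∎

**Proposition 6.** *$M$ has a nonzero section of growth $\le\mu(M)$.*

*Proof. Step 1.* We find $C$ such that, for arbitrarily large $l$, some nonzero $s\in M([r_l,r_0])$ satisfies
$$e^{-k\mu}|s|_{r_k}\le C|s|_{r_1}\qquad(0\le k\le l).\tag{1}$$

For each $j$ take $s$ from Lemma 5, and put $q_i=e^{-i\mu}|s|_{r_i}>0$. Then $q_0\le Cq_1$ and $q_j\le Cq_1$. Let $k=k(j)$ maximize $q_k$ over $1\le k\le j$. Then $q_i\le Cq_k$ for all $0\le i\le j$.

If $j-k(j)$ is unbounded, apply (R) to the restriction of $s$ to $[r_j,r_{k-1}]$. This gives (1) with $l=j-k+1$.

Otherwise $j-k(j)$ equals a constant $m$ for infinitely many $j$. Fix a basis of $M([r_{m+1},r_0])$, and use its image under $\varphi^{k-1}$ on $[r_j,r_{k-1}]$. Define $\vartheta\in(0,1]$ by $r_1=\vartheta r_{m+1}+(1-\vartheta)r_0$. Convexity, (M1) and (M2) give
$$q_k\le Cq_j^{\vartheta}q_{k-1}^{1-\vartheta}\le Cq_j^{\vartheta}q_k^{1-\vartheta}.$$
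Thus $q_k\le Cq_j\le Cq_1$, and $s$ itself satisfies (1) with $l=j$.

*Step 2.* Take sections $s^{(\nu)}$ satisfying (1), with $l\ge2$ and $l\to\infty$. Fix a basis of $M([r_l,r_0])$ for each $l\ge2$.

In the basis for $l=2$, consider a monomial in a coordinate of $s^{(\nu)}$ that has maximal norm at $r_1$. Its exponent $i$ is bounded independently of $\nu$, because (1) at $k=0$ and $k=2$ gives $e^{-i(r_0-r_1)}\le C$ and $e^{i(r_1-r_2)}\le C$. After passing to a subsequence and rescaling, one fixed Laurent coefficient of $s^{(\nu)}$ equals 1 for all $\nu$, and $|s^{(\nu)}|_{r_1}$ is bounded.

By (1), the sequence is then bounded in each $M([r_l,r_0])$, where we ignore the finitely many undefined terms. So each Laurent coefficient, in each chosen basis, defines an element of the Banach space $\ell^\infty(K)/c_0(K)$ of bounded sequences modulo null sequences. Let $V$ be the closed span of these countably many elements. By (A4) there is a bounded linear form $\mathrm{LIM}:V\to K$ with $\mathrm{LIM}(1,1,\dots)=1$.

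Apply $\mathrm{LIM}$ coefficientwise. The resulting series converge on the open intervals $(r_l,r_0)$. Since $\mathrm{LIM}$ is bounded and linear, this operation commutes with multiplication by a fixed Laurent series, hence with change of basis. We obtain a section $s$ on $(0,r_0)$. It is nonzero because one of its coefficients is 1. For $k\ge1$, computing in an orthonormal basis gives
$$|s|_{r_k}\le\|\mathrm{LIM}\|\limsup_\nu|s^{(\nu)}|_{r_k}\le Ce^{k\mu}.\qquad∎$$

## 4. A finiteness lemma for lattices

A *lattice* in a finite-dimensional $K$-space is a finitely generated $\mathfrak o$-submodule that spans it. Lattices are free, and each is the dual of its dual lattice.

For an $\mathfrak o$-module $W$, put $W'=(\mathfrak o\otimes_{\sigma,\mathfrak o}W)^d$. This functor is exact, since torsion-free $\mathfrak o$-modules are flat. It commutes with increasing unions and with duals of lattices.

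**Lemma 7.** *Let $X,Y$ be finite-dimensional $K$-spaces, and let $\alpha:X\to Y$ and $\beta:X'\to Y$ be linear. Let $\Lambda_0\subset X$ and $\Delta\subset Y$ be lattices. Define*
$$\Lambda_{k+1}=\Lambda_0\cap\alpha^{-1}\big(\beta(\Lambda_k')+\Delta\big).$$
*Then the $\Lambda_k$ are lattices, and the sequence is eventually constant.*

*Proof.* We first record an observation.

$(*)$ Let $T$ be a torsion-free $\mathfrak o$-module, and let $w_i\in T$ be independent modulo $\mathfrak mT$. If $z\in\mathfrak o$, $x_i\in\mathfrak o$ and $\sum x_iw_i\in zT$, then all $x_i\in z\mathfrak o$.

Otherwise, dividing by the largest $x_i$ gives a nontrivial relation modulo $\mathfrak mT$. The case $z=0$ shows that $\dim T/\mathfrak mT\le\operatorname{rk}T$. For $T$ of finite rank, call the span of a lift of a basis of $T/\mathfrak mT$ a *frame* of $T$. It is finite free.

By induction, $\Lambda_k$ is the dual of the lattice $W_k\subset X^\vee$ given by
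$$W_0=\Lambda_0^\vee,\qquad V_k=\{y\in\Delta^\vee:\beta^\vee y\in W_k'\},\qquad W_{k+1}=W_0+\alpha^\vee(V_k).$$
Indeed $V_k$ is the dual of the lattice $\beta(\Lambda_k')+\Delta$. Both sequences increase. Their unions $W$ and $V$ are bounded, since $V\subset\Delta^\vee$. It suffices to show that $W$ is finitely generated.

Embed $V$ in $E=W'\oplus\Delta^\vee$ by $y\mapsto(\beta^\vee y,y)$. The quotient $E/V$ is torsion-free. Choose frames $P$ of $W$ and $Q$ of $V$. Then $F=P'\oplus\Delta^\vee$ is a frame of $E$. Since $Q$ and $W_0$ are finitely generated, there is $z\in\mathfrak m$ with
$$Q\subset F+zE,\qquad W_0+\alpha^\vee(Q)\subset P+zW.$$

We claim that
$$V\cap(F+zE)\subset Q+zV.\tag{2}$$
Let $(q_i)$ be a basis of $Q$, and choose $q_i^*\in F$ congruent to $q_i$ modulo $zE$. The map $V/\mathfrak mV\to E/\mathfrak mE$ is injective because $E/V$ is torsion-free. So the $q_i^*$ extend, by elements $f_j$, to a basis of $F$, and the images of the $f_j$ in $E/V$ are independent modulo $\mathfrak m$.

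If $y\in V\cap(F+zE)$, write $y\equiv\sum x_iq_i+\sum y_jf_j\pmod{zE}$. By $(*)$ in $E/V$, all $y_j\in z\mathfrak o$. Hence $y-\sum x_iq_i\in V\cap zE=zV$. This proves (2).

We now show by induction that $W_k\subset P+zW$. This holds for $k=0$. If it holds for $k$, then $W_k'\subset P'+zW'$, since $|\sigma z|=|z|$. By (2), $V_k\subset Q+zV$. Therefore
$$W_{k+1}\subset W_0+\alpha^\vee(Q)+zW\subset P+zW.$$

So $W=P+zW$, and hence $W=P+z^jW$ for all $j$. As $W$ is bounded, $z^jW\subset W_0$ for large $j$. Thus $W=P+W_0$ is finitely generated. ∎

## 5. From bounded sections to an integral basis

**Lemma 8.** *Let $M$ have rank $n$ and degree $0$. Suppose a finite column $s$ of sections contains $n$ independent ones and satisfies $s=b\varphi(s)$, with $b$ a matrix over $\mathcal R^{\rm int}$. Then $M$ is étale.*

*Proof.* By Lemma 2, $\det M$ has a generator $\omega$ with $\varphi\omega=\varepsilon\omega$ and $\varepsilon\in(\mathcal R^{\rm int})^\times$. For each set $J$ of $n$ indices, write $\bigwedge_{j\in J}s_j=f_J\omega$. The nonzero column $f=(f_J)$ satisfies $f=\varepsilon(\bigwedge^nb)\varphi(f)$. By (A1) there is an integer $h\ge0$ with $|f|_r\le e^{hr}|f|_{dr}$ for small $r$.

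The convex function $\Phi(r)=\log|f|_r+hr$ thus satisfies $\Phi(r)\le\Phi(dr)$. So its slopes near 0 are nonnegative integers. They can only decrease as $r$ decreases, so $\log|f|_r$ is affine on some interval $(0,\rho)$.

Choose $J$ with $|f_J|_r=|f|_r$ at one point of $(0,\rho)$. By convexity, equality holds throughout. By (A2), $f_J$ is a unit, so $s_J=(s_j)_{j\in J}$ is a basis of $M$. All ratios $f_{J'}/f_J$ lie in $\mathcal R^{\rm int}$. By Cramer's rule, each $s_j$ is an $\mathcal R^{\rm int}$-combination of $s_J$.

Hence $s_J=B\varphi(s_J)$ with $B$ over $\mathcal R^{\rm int}$. Finally, $\det B=f_J/(\varepsilon\varphi f_J)$ is a unit of $\mathcal R$ whose norm tends to 1 as $r\to0$. So it is a unit of $\mathcal R^{\rm int}$. ∎

The next lemma turns an approximate solution of $s=b\varphi(s)$ into an exact one. It is essential that $\delta$ does not depend on $m$ or $s$.

**Lemma 9.** *Let $\mathbf e$ be a basis of $M([r_2,r_1])$, written as a column. There is $\delta>0$ with the following property. Let $s\in M([r_2,r_1])^m$, for any $m$. Suppose that*

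* *$\mathbf e=Ts$ for a matrix $T$ over $\mathfrak o$, and*
* *$|s-b\varphi(s)|_{r_2}\le\delta$ for a matrix $b$ with entries in $\sum_{0\le i<d}\mathfrak o\,t^{-i}$.*

*Then there is a column $\tilde s$ of sections on $(0,r_1]$, containing $n$ independent ones, with $\tilde s=\tilde b\varphi(\tilde s)$ for a matrix $\tilde b$ over $\mathcal R^{\rm int}$.*

*Proof.* At the cost of a constant factor in $\delta$, we may use the norms for which $\mathbf e$ is orthonormal at $r_1$ and $\varphi(\mathbf e)$ is orthonormal at $r_2$. By density, choose $\mathbf f\in M([r_2,r_1])^n$ with $|\mathbf f-\varphi(\mathbf e)|_{r_2}\le1/2$. Choose an integer $N\ge0$ with
$$e^{r_1}e^{-N(r_1-r_2)}|\mathbf f|_{r_1}\le1/2,$$
and put $\delta=e^{-Nr_2}\le1$.

Consider pairs $(y,G)$ of the following kind. The column $y\in M([r_2,r_1])^m$ has $|y|_{r_1}\le1/2$. The $m\times n$ matrix $G$ over $\mathcal O([r_2,r_2])$ involves only powers $t^i$ with $i<N$, and $|G|_{r_2}\le\delta$. The *error* of the pair is
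$$E=s+y-b\varphi(s+y)-G\varphi(\mathbf e+Ty)\in M_{[r_2]}^m .$$
Suppose $\eta=|E|_{r_2}\le\delta$, as holds for the pair $(0,0)$.

Write $E=(H^-+H^+)\varphi(\mathbf e)$, where $H^-$ contains the powers below $N$ and $H^+$ the others. Put
$$z=-H^+\mathbf f,\qquad y_1=y+z,\qquad G_1=G+H^-.$$
Then $|z|_{r_2}\le\eta$ and $|z|_{r_1}\le e^{-r_1}\eta/2$. So $(y_1,G_1)$ is a pair of the same kind. Its error is
$$H^+(\varphi(\mathbf e)-\mathbf f)-b\varphi(z)-H^-\varphi(Ty)-G_1\varphi(Tz).$$
Since $|b|_{r_2}\le e^{r_1}$, each term has norm at most $\eta/2$. Iteration therefore converges to a pair $(y,G)$ with error zero.

The limit $G$ converges on $(0,r_2]$. Its coefficients have absolute value at most $\delta e^{Nr_2}=1$. Put $\tilde s=s+y$ and $\tilde b=b+G\sigma(T)$. Then $\tilde s=\tilde b\varphi(\tilde s)$ on the circle $r_2$, and (E) extends $\tilde s$ to $(0,r_1]$. It has rank $n$, because $T\tilde s=\mathbf e+Ty$ is a basis on the circle $r_1$. ∎

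**Proposition 10.** *Suppose $M$ has $n=\operatorname{rk}M$ independent sections of growth $\le\mu(M)$. Then $M$ is étale for $c^{-1}\varphi^a$ whenever $v(c)=a\mu(M)$. In particular $M$ is pure.*

*Proof.* Such pairs $(a,c)$ exist, since $n\mu(M)\in v(K^\times)$. By (N), we may assume $\mu(M)=0$ and prove that $M$ is étale. Put $\|x\|=\sup_{0<r\le r_0}|x|_r$. After shrinking $r_0$, there are $n$ independent sections on $(0,r_0]$ of finite norm.

*Step 1: a bounded basis on a compact annulus.* Choose such sections $\mathbf e_1,\dots,\mathbf e_n$ so that their span has minimal $K$-codimension in $M([r_3,r_0])$. Suppose the codimension is positive. By (A3), after renumbering, some combination $\mathbf e_1+\sum_{j>1}c_j\mathbf e_j$ with $c_j\in K[t]$ is divisible there by an irreducible polynomial $Q$ with roots in that annulus. By (A3) again, it is divisible by $Q$ on $(0,r_0]$. The quotient has finite norm, since $|Q|_r$ is bounded below. Using it in place of $\mathbf e_1$ lowers the codimension. So $\mathbf e$ is a basis on $[r_3,r_0]$.

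Let $\delta$ be given by Lemma 9 for this basis, and put $\eta=e^{-r_1}|\pi|\delta/2$.

*Step 2: reduction to finite dimension.* Fix $R>\max\|\mathbf e_j\|$. Let $\mathcal B$ be the set of sections $x$ on $(0,r_0]$ with $\|x\|<R$. Let $X$ be the $K$-span of the $t^i\mathbf e_j$ with $|i|\le N$, and let $\tau$ be truncation of Laurent expansions onto $X$. The coordinates of elements of $\mathcal B$ are uniformly bounded on $[r_3,r_0]$. So for $N$ large,
$$|x-\tau x|_{r_1}\le\eta,\qquad|x-\tau x|_{r_2}\le\eta\qquad(x\in\mathcal B).\tag{3}$$
Also $\tau(\mathcal B)$ is bounded, so it lies in a lattice $\Lambda_0\subset X$.

Let $Y\subset M_{[r_2]}$ be the $K$-span of $X$ and the $t^{-i}\varphi(X)$ for $0\le i<d$. Let $\alpha:X\to Y$ be the inclusion. Define $\beta:X'\to Y$ by
$$(c_i\otimes x_i)_{0\le i<d}\longmapsto\sum c_it^{-i}\varphi(x_i).$$
Take a basis of $Y$ as in (A4) with $\theta=2$, scaled to have norms in $(|\pi|\delta,\delta]$. It spans a lattice $\Delta$ with
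$$\{y\in Y:|y|_{r_2}\le e^{r_1}\eta\}\subset\Delta\subset\{y\in Y:|y|_{r_2}\le\delta\}.$$
Form the lattices $\Lambda_k$ of Lemma 7.

*Step 3: $\tau(\mathcal B)\subset\Lambda_k$ for all $k$.* Assume this for $k$, and let $x\in\mathcal B$. Apply Lemma 4 with $I=(0,r_0]$ and $\theta\|x\|<R$. It gives $x=\sum c_\nu t^{-i_\nu}\varphi(x_\nu)$ with all $x_\nu\in\mathcal B$. By (3), for a sufficiently long finite partial sum,
$$\tau x-\sum c_\nu t^{-i_\nu}\varphi(\tau x_\nu)\in\Delta.$$
Hence $\tau x\in\Lambda_{k+1}$.

*Step 4.* By Lemma 7, $\Lambda_k=\Lambda_{k+1}$ for some $k$. Let $s$ be a basis of this lattice. The inclusion $\alpha(\Lambda_k)\subset\beta(\Lambda_k')+\Delta$ gives $|s-b\varphi(s)|_{r_2}\le\delta$, with $b$ as in Lemma 9. Also $\mathbf e_j=\tau\mathbf e_j\in\Lambda_k$, so $\mathbf e=Ts$ with $T$ over $\mathfrak o$. Lemmas 9 and 8 show that $M$ is étale. ∎

## 6. Proofs of Theorem A and Corollary B

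**Lemma 11.** *Let $N\subset M$ be a $\varphi$-subbundle that is pure of slope $\mu$, and let $\lambda\ge\mu$. Every section of $M/N$ of growth $\le\lambda$ lifts to a section of $M$ of growth $\le\lambda$.*

*Proof.* By (N), assume that $N$ is étale and $\lambda\ge0$. Split $M\to M/N$ on $[r_1,r_0]$, and pull the splitting back by $\varphi^k$. This gives lifts $s_k$ on $[r_{k+1},r_k]$ of norm at most $Ce^{k\lambda}$.

For $k\ge1$, put $y_k=s_k-s_{k-1}\in N_{[r_k]}$. In an étale basis, write $y_k=y_k^-+y_k^+$, where $y_k^-$ contains the powers below $d^k$ and $y_k^+$ the others. Since $d^kr_k=r_0$, Lemma 1 gives
$$|y_k^-|_r\le Ce^{k\lambda}\quad(r\le r_k),\qquad|y_k^+|_r\le Ce^{k\lambda}e^{-d^k(r-r_k)}\quad(r_k\le r\le r_0).$$
On $[r_{k+1},r_k]$ define
$$s=s_k-\sum_{1\le j\le k}y_j^-+\sum_{j>k}y_j^+.$$
For $j>k$ we have $d^j(r-r_j)\ge r_0(d^{j-k-1}-1)$ on this interval. So the last series converges, and $|s|_r\le Ce^{k\lambda}$. The two definitions on the circle $r_k$ differ by $y_k-y_k^--y_k^+=0$. So they glue to the required lift. ∎

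**Proposition 12.** *A semistable $\varphi$-bundle $M\ne0$ is étale for $c^{-1}\varphi^a$ whenever $v(c)=a\mu(M)$. In particular it is pure.*

*Proof.* Put $\mu=\mu(M)$. Let $N$ be the saturated span of the sections of growth $\le\mu$. It is $\varphi$-stable, and nonzero by Proposition 6. Lemma 3(a) and semistability give $\mu(N)=\mu$. So Proposition 10 applies to $N$.

If $N\ne M$, then $\mu(M/N)=\mu$. By Proposition 6, $M/N$ has a nonzero section of growth $\le\mu$. By Lemma 11 it lifts to a section of $M$ of growth $\le\mu$ outside $N$, a contradiction. So $N=M$. ∎

*Proof of Theorem A.* We first construct the Harder–Narasimhan filtration by the induction of [An] and [Li, §1.2], which needs no discreteness.

We claim that each $M\ne0$ has a nonzero $\varphi$-subbundle $M_1$ such that $\mu(P)\ge\mu(M_1)$ for every nonzero $\varphi$-subbundle $P$, with strict inequality unless $P\subset M_1$. If $M$ is semistable, take $M_1=M$. Otherwise choose a $\varphi$-subbundle $N$ of maximal rank with $\mu(N)<\mu(M)$. Let $M_1\subset N$ be given by induction on the rank.

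It remains to treat $P\not\subset N$. The saturated sum $U$ of $N$ and $P$ has larger rank than $N$, so $\mu(U)\ge\mu(M)>\mu(N)$. By Lemma 3(b),
$$\mu\big(P/(P\cap N)\big)\ge\mu(U/N)>\mu(N)\ge\mu(M_1).$$
Also $P\cap N$ is zero or has slope at least $\mu(M_1)$. So $\mu(P)>\mu(M_1)$, which proves the claim.

Thus $M_1$ is semistable, and every nonzero $\varphi$-subbundle of $M/M_1$ has slope greater than $\mu(M_1)$. Repeating the construction gives a filtration with semistable quotients of increasing slopes. By Proposition 12 these quotients are pure and satisfy (2).

Now consider any filtration with pure quotients of increasing slopes $\mu_i$. By repeated use of Lemma 11, an étale basis of $M_i/M_{i-1}$ lifts to sections of $M_i$ of growth $\le\mu_i$. These lifts together form a basis of $M$ adapted to the filtration. So $M$ is free, and we have a filtration of $\mathcal R$-modules with the stated quotients. With Lemma 3(c) and Proposition 12, this proves (1).

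By Lemma 1, a section of $M_j$ of growth $\le\lambda$ maps to zero in $M_j/M_{j-1}$ whenever $\mu_j>\lambda$. Hence the sections of growth $\le\lambda$ generate exactly $M_i$, where $i$ is the number of indices $j$ with $\mu_j\le\lambda$. This proves uniqueness and the first part of (3). The rest of (3) is Lemma 1. ∎

*Proof of Corollary B.* Two pure modules admit a common exponent $a$, and the tensor product of their étale bases is an étale basis. So their tensor product is pure. Purity is also preserved by extension of $(K,\sigma)$, so the filtration commutes with extension by uniqueness.

A compatible connection is an operator $\partial$ on $M$ that satisfies the Leibniz rule for $\partial=t\,d/dt$ and the relation $\partial\varphi=(\partial u/u)\varphi\partial$. For functions $f$ we have $|\partial f|_r\le|f|_r$, so $|\partial u/u|_r\le1$. Therefore the matrix of $\partial$ in the basis $\varphi^k(\mathbf e)$ has norm at $r/d^k$ no larger than that of its matrix in $\mathbf e$ at $r$. So $\partial$ is uniformly bounded for the metric and preserves growth. Now apply Theorem A(3). ∎

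## 7. Proof of Theorem C

Over any coefficient field, Theorem A gives two facts.

(a) If $i>0$ is the abscissa of a vertex of the polygon $P_M$, then $\bigwedge^iM$ has a nonzero section of growth $\le P_M(i)$. Take a generator of the determinant of the corresponding step of the filtration.

(b) If $\bigwedge^iM$ has a nonzero section of growth $\le\lambda$, then $P_M(i)\le\lambda$. Indeed, $\bigwedge^iM$ is filtered with quotients $\bigotimes_j\bigwedge^{i_j}(M_j/M_{j-1})$, where $\sum i_j=i$. These are pure of slopes at least $P_M(i)$, so Lemma 1 applies.

Let $M$ now be the family, and let $\mathcal U$ be an ultrafilter on $\mathcal M(S)$ converging to $x$. We must show that
$$P_{M_x}(i)\le\lim_{\mathcal U}P_{M_y}(i).\tag{4}$$
The abscissas of the vertices of $P_{M_y}$ are the same for $\mathcal U$-almost all $y$. Since $P_{M_x}$ is convex, it suffices to prove (4) when $i>0$ is one of them. Fix a real number $\lambda$ greater than the right side.

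Choose $r_0$ such that the matrix of $\varphi$ in a fixed basis of $M$, and its inverse, converge over $S$ on $(0,r_0]$. This basis defines metrics on all the $\bigwedge^iM_y$, and (M2) holds for it with constants independent of $y$.

For almost all $y$, fact (a) gives a nonzero section $s_y$ of $\bigwedge^iM_y$ such that $q_k=e^{-k\lambda}|s_y|_{r_k}$ tends to 0. It is defined on some $(0,r_{k_0}]$, where $k_0$ depends on $y$. After multiplying by a large power of $t$, we have $q_{k_0}\le q_{k_0+1}$. So $\max_{k\ge k_0}q_k$ is attained at some $k>k_0$.

Apply (R) on $(0,r_{k-1}]$ and rescale. We obtain sections $s_y$ on $(0,r_0]$ with
$$|\pi|\le|s_y|_{r_1}\le1,\qquad|s_y|_{r_k}\le Ce^{k\lambda}\quad(k\ge0),$$
where $C=2e^{r_0-\lambda}$ does not depend on $y$.

Write $\mathcal H(y)$ for the completed residue field at $y$. Let $L$ be the ring of bounded families in $\prod_y\mathcal H(y)$, modulo those whose absolute values tend to 0 along $\mathcal U$. It is a complete valued field with absolute value $\lim_{\mathcal U}|\cdot|$. The map $S\to L$ induces the seminorm $x$, so $L$ extends $\mathcal H(x)$.

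The Laurent coefficients of the $s_y$ form bounded families. They define a section $s$ of $\bigwedge^i(M_x\otimes\mathcal R_L)$ on $(0,r_0)$, with $|s|_{r_k}\le Ce^{k\lambda}$ for $k\ge1$. As in Step 2 of Proposition 6, each $s_y$ has a coefficient of bounded index whose absolute value is bounded below, uniformly in $y$. So $s\ne0$.

By fact (b) over $L$ and Corollary B, $P_{M_x}(i)\le\lambda$. This proves (4). ∎
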